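\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propos}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\hu}{\widehat{u}}
\newcommand{\hw}{\widehat{w}}
\newcommand{\hx}{\widehat{\xi}}
\newcommand{\hth}{\widehat{\theta}}
\newcommand{\Pab}{(\mathbf{P}_{\alpha,\beta})}
\newcommand{\Pa}{(\mathbf{P}_{\alpha})}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\begin{center}
{\bf\LARGE Optimal error estimates for a generalized\\[1mm]
Caginalp phase field system with an\\[2.5mm]
arbitrary maximal monotone graph}
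\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the Caginalp phase field system with the type III heat flux of Green and Naghdi, and let the coefficient $\beta$ of the thermal displacement tend to $0$. Canevari and Colli proved that the error in the norms of strong solutions is $O(\beta)$, provided that the monotone graph in the phase equation is a locally Lipschitz function and the dimension is at most three. We determine the rate for every maximal monotone graph and in every dimension. The error is $O(\beta^{1/2})$, with a constant independent of the graph and with no $L^\infty$ assumption on the data. For bounded data, the worst-case error has order $(\beta^2+\beta\,\omega(\beta))^{1/2}$, where $\omega$ is a local modulus of continuity of the graph. Apart from one trivial graph, the linear rate holds if and only if the graph is locally Lipschitz. For the double obstacle potential the exponent $1/2$ is attained by smooth data independent of $\beta$. The main tool is a pointwise bound for the selection of the graph by supersolutions of a heat equation with larger diffusivity.
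\end{abstract}

\section{Introduction}

We deal with the limit as $\beta\searrow0$ in the problem
\begin{gather}
w_{tt}-\alpha\Delta w_t-\beta\Delta w+u_t=f\quad\text{in }Q:=\Omega\times(0,T),\label{1}\\
u_t-\Delta u+\xi+g(u)=w_t,\quad \xi\in\gamma(u)\quad\text{in }Q,\label{2}\\
\partial_n w=\partial_n u=0\quad\text{on }\partial\Omega\times(0,T),\label{3}\\
w(0)=w_0,\quad w_t(0)=v_0,\quad u(0)=u_0\quad\text{in }\Omega.\label{4}
\end{gather}
Here $\Omega\subset\R^N$ is a smooth bounded domain, $\alpha>0$ is fixed, $\gamma=\partial\phi$ is a maximal monotone graph in $\R\times\R$, and $g$ is a Lipschitz function. The unknown $u$ is an order parameter and $w$ is the thermal displacement, so that $\theta=w_t$ is the temperature.

Equation \eqref{1} is the balance of the enthalpy $\theta+u$ for the heat flux $-\alpha\nabla w_t-\beta\nabla w$, the type III law of Green and Naghdi \cite{GN}. Phase field systems with this law were studied by Miranville and Quintanilla (see, e.g., \cite{MQ}). For $\beta=0$ one finds the Fourier law and the model of Caginalp \cite{Cag}. A basic example of nonlinearity comes from the double obstacle potential:
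\begin{equation}\label{dob}
\gamma=\partial I_{[-1,1]},\qquad g(u)=-2u .
\end{equation}

Canevari and Colli \cite{CC1} proved that \eqref{1}--\eqref{4} is well posed for every $\gamma$. They also estimated the differences $\hw$, $\hu$ between the solutions for $\beta>0$ and for $\beta=0$, when the data differ by $O(\beta)$. Their first error estimate \cite[Theorem~3.3]{CC1} gives the rate $\beta$ in weak norms for every graph. The second one \cite[Theorem~3.4]{CC1} gives $E_\beta\le c\beta$ for
\begin{equation}\label{E}
\begin{split}
E_\beta:={}&\norm{\hw}_{W^{1,\infty}(0,T;H^1(\Omega))}+\norm{\hw}_{H^1(0,T;H^2(\Omega))}\\
&+\norm{\hu}_{H^1(0,T;L^2(\Omega))}+\norm{\hu}_{L^\infty(0,T;H^1(\Omega))}+\norm{\hu}_{L^2(0,T;H^2(\Omega))},
\end{split}
\end{equation}
but it requires $N\le3$ and a single-valued, locally Lipschitz $\gamma$. In particular, it does not cover \eqref{dob}. Smoothness of the graph is also required for the strong error estimates as $\alpha\searrow0$ in \cite{CC2}, and for the strong continuous dependence estimate for a related model in \cite{CSS}. For the latter model with a double obstacle, error estimates in weak norms for the approximation by logarithmic potentials are given in \cite{CGSS}.

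Our purpose is to find the order of $E_\beta$ for every graph. We prove that $E_\beta\le c\beta^{1/2}$ in any dimension, with $c$ independent of $\gamma$ and without $L^\infty$ assumptions. For bounded data we obtain matching upper and lower bounds in terms of the modulus of continuity of $\gamma$. This extends \cite[Theorem~3.4]{CC1} to all dimensions. We also show that the hypothesis on $\gamma$ in that theorem is necessary for the linear rate.

Let us describe the method and its sources. It is classical, after Brezis and Strauss \cite{BS}, that the selection $\xi$ depends on the data in a Lipschitz way in $L^1$. For obstacle problems see \cite[Chapter~5]{Rod}, \cite[Theorem~2.3]{CW} and, in the parabolic case, \cite{BC}. If $\xi$ is bounded, interpolation then gives the exponent $1/2$ in $L^2$. To reach this exponent for unbounded $\xi$, we show that the $L^1$ estimate remains true with any nonnegative supersolution of finite energy as a weight, and that $|\xi|$ is dominated pointwise by such a weight. The second fact (Proposition~\ref{pointwise}) is the main new ingredient. It replaces the bound $|\xi|\le|w_t-g(u)|$, which is special to obstacles, and it may be viewed as a version for rough right-hand sides of the nondegeneracy property in the obstacle problem \cite{Caf}. The construction of the weights comes from parabolic potential theory, see Pierre \cite{Pie}. As for lower bounds, Christof \cite{Chr} showed that solution maps of obstacle-type evolution inequalities need not be Lipschitz with values in $H^s(0,T;L^2(\Omega))$, $s\ge1/2$. Theorem~\ref{th:obstacle}(i) is a quantitative instance of that phenomenon.

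Sections~\ref{s2} and~\ref{s3} contain the statements, and Section~\ref{s4} collects standard estimates. The pointwise bound is established in Section~\ref{s5} and is used in Section~\ref{s6} to treat arbitrary graphs. Section~\ref{s7} is concerned with bounded data, and Section~\ref{s8} with the lower bounds.

\section{Error estimate for arbitrary graphs}\label{s2}

Let $\Omega\subset\R^N$, $N\ge1$, be a bounded connected open set with smooth boundary, and let $T,\alpha>0$. We always assume that
\begin{gather*}
\phi:\R\to[0,+\infty]\text{ is convex and lower semicontinuous},\quad \phi(0)=0,\quad\gamma=\partial\phi,\\
g:\R\to\R\text{ is Lipschitz continuous}.
\end{gather*}
For $r$ in the domain $D(\gamma)$, the element of least modulus of $\gamma(r)$ is denoted by $\gamma^0(r)$. We set
\begin{gather*}
H=L^2(\Omega),\qquad V=H^1(\Omega),\qquad W=\{v\in H^2(\Omega):\partial_nv=0\text{ on }\partial\Omega\},\\
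\X=C^0([0,T];H)\cap L^2(0,T;V),\\
\Y=L^2(0,T;V')+L^1(0,T;H),\qquad \Y_1=L^2(0,T;H)+L^1(0,T;V),\\
\Z(\tau)=H^1(\tau,T;H)\cap L^\infty(\tau,T;V)\cap L^2(\tau,T;W),\qquad \Z=\Z(0).
\end{gather*}
The symbol $\Delta$ stands for the Neumann Laplacian $V\to V'$, and $\norm{\cdot}_\infty$ for the norm of $L^\infty(\Omega)$.

\medskip\noindent
\textbf{Problem $\Pab$.} Find
\[
w\in W^{2,1}(0,T;V')\cap W^{1,\infty}(0,T;H)\cap H^1(0,T;V),\quad u\in H^1(0,T;V')\cap\X,\quad\xi\in L^2(Q)
\]
such that $\xi\in\gamma(u)$ a.e.\ in $Q$, the equations \eqref{1}--\eqref{2} hold in $V'$ for a.a.\ $t$, and \eqref{4} holds.

\medskip
The problem with $\beta=0$ is called $\Pa$. Both problems have exactly one solution if $f\in\Y$, $w_0\in V$, $v_0,u_0\in H$ and $\phi(u_0)\in L^1(\Omega)$ \cite[Theorems~2.1 and~3.1]{CC1}. The dimension plays no role in this result (see also Section~\ref{s4}).

Let $\beta\in(0,1]$. We denote by $(w,u,\xi)$ the solution of $\Pa$ with data $\D=(f,w_0,v_0,u_0)$, and by $(w_\beta,u_\beta,\xi_\beta)$ the solution of $\Pab$ with data $\D_\beta=(f_\beta,w_{0,\beta},v_{0,\beta},u_{0,\beta})$. A hat indicates a difference, for instance $\hu=u_\beta-u$ and $\widehat f=f_\beta-f$. Given $R>0$, we consider the following conditions. \emph{Each bound written for $\D$ is required of $\D_\beta$ as well.}
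\begin{gather}
\begin{gathered}
\norm{f}_\Y+\norm{w_0}_V+\norm{v_0}_H+\norm{u_0}_H+\norm{\phi(u_0)}_{L^1(\Omega)}\le R,\\
\norm{\widehat f}_\Y+\norm{\hw_0}_V+\norm{\widehat v_0}_{V'}+\norm{\hu_0}_H\le R\beta;
\end{gathered}\tag{A1}\label{A1}\\[2mm]
u_0\in D(\gamma)\text{ a.e.\ in }\Omega,\qquad\norm{u_0}_W+\norm{\gamma^0(u_0)}_H\le R;\tag{A2}\label{A2}\\[2mm]
\begin{gathered}
\norm{f}_{\Y_1}+\norm{w_0}_W+\norm{v_0}_V\le R,\\
\norm{\widehat f}_{\Y_1}+\norm{\hw_0}_W+\norm{\widehat v_0}_V+\norm{\hu_0}_V\le R\beta.
\end{gathered}\tag{A3}\label{A3}
\end{gather}
Condition \eqref{A1} is the setting of the first error estimate of \cite{CC1}, with the bounds on the data made explicit.

\begin{thm}[Error estimate for arbitrary graphs]\label{th:half}
There is a constant $c$, depending only on $\Omega,T,\alpha,g,R$, and in particular neither on $\gamma$ nor on $\beta$, with the following properties.
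\begin{itemize}
\item[(i)] If \eqref{A1} holds, then for every $\tau\in(0,T)$
\[
\norm{\hu}_{\Z(\tau)}+\norm{\hx}_{L^2(\tau,T;H)}\le c\,(\beta/\tau)^{1/2}.
\]
\item[(ii)] If \eqref{A1}--\eqref{A2} hold, then $\norm{\hu}_{\Z}+\norm{\hx}_{L^2(Q)}\le c\,\beta^{1/2}$.
\item[(iii)] If \eqref{A1}--\eqref{A3} hold, then $E_\beta\le c\,\beta^{1/2}$.
\end{itemize}
\end{thm}

\begin{remark}
Condition \eqref{A2} cannot be dropped from (ii) or (iii). Let $0<a<1$, $\gamma(r)=(1-r)^{-a}-1$ for $r<1$, $g(r)=-r$, $f=0$ and $w_0=0$. For constant initial data with $u_0\le1$ and $v_0+u_0=-1$, both problems give
\[
1-u(t)=\big((1-u_0)^{1+a}+(1+a)t\big)^{1/(1+a)}.
\]
The choice $u_0=1$, $u_{0,\beta}=1-\beta$ satisfies \eqref{A1} and \eqref{A3}. The substitution $t=\beta^{1+a}s$ shows that $\norm{\hu_t}_{L^2(Q)}\ge c\beta^{(1-a)/2}$ with $c>0$.
\end{remark}

\section{The exact rate as $\beta\searrow0$}\label{s3}

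The exponent $1/2$ improves when the graph is more regular and the data are bounded. Let $\Theta$ solve the linear problem $\Theta_t-\alpha\Delta\Theta=f$, $\Theta(0)=v_0$. We ask, again for both sets of data, that
\begin{equation}\tag{A4}\label{A4}
\norm{w_0}_\infty+\norm{u_0}_\infty+\norm{\gamma^0(u_0)}_\infty+\sup_{0<t\le T}t^{1/2}\norm{\Theta(t)}_\infty\le R .
\end{equation}

\begin{remark}\label{rem:old}
The heat semigroup maps $L^q(\Omega)$ into $L^\infty(\Omega)$ with norm $O(t^{-N/(2q)})$. Hence the last term in \eqref{A4} is controlled if $v_0\in L^N(\Omega)$ and $f$ is a finite sum of functions in spaces $L^p(0,T;L^q(\Omega))$ with $\frac1p+\frac N{2q}<1$. For $N\le3$ this covers $v_0\in V$ and $f\in L^\infty(0,T;H)+L^r(0,T;V)$, $r>4/3$; moreover $W\subset L^\infty(\Omega)$. So the hypotheses on the data in \cite[Theorem~3.4]{CC1} imply \eqref{A1}--\eqref{A4}, with $R$ independent of $\beta$.
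\end{remark}

For $K>0$ and $\delta\ge0$ we define
\begin{gather*}
\omega_K(\delta)=\max\big\{|\eta_1-\eta_2|:\ \eta_i\in\gamma(r_i),\ |r_i|\le K,\ |\eta_i|\le K,\ |r_1-r_2|\le\delta\big\},\\
\varrho_K(\beta)=\big(\beta^2+\beta\,\omega_K(\beta)\big)^{1/2}.
\end{gather*}
Let $\mathcal E_R(\beta)$ be the supremum of $E_\beta$ over all pairs $(\D,\D_\beta)$ satisfying \eqref{A1}--\eqref{A4}.

\begin{thm}[Exact rate]\label{th:exact}\leavevmode
\begin{itemize}
\item[(i)] For every $R>0$ there are $K,c>0$ such that $\mathcal E_R(\beta)\le c\,\varrho_K(\beta)$ for all $\beta\in(0,1]$.
\item[(ii)] Let $D(\gamma)\ne\{0\}$. For every $K>0$ there are $R,c,\beta_0>0$ such that $\mathcal E_R(\beta)\ge c\,\varrho_K(\beta)$ for all $\beta\in(0,\beta_0]$.
\end{itemize}
\end{thm}

If $D(\gamma)=\{0\}$, then $u\equiv0$ and the problem is linear. For every other multivalued graph the optimal rate is $\beta^{1/2}$. It is $\beta^{(1+\sigma)/2}$ for $\gamma(r)=|r|^\sigma\sign r$, $0<\sigma<1$, and it is $\beta$ for locally Lipschitz functions. By Remark~\ref{rem:old}, the last case contains \cite[Theorem~3.4]{CC1}.

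In the definition of $\mathcal E_R(\beta)$ the limit data may vary with $\beta$. In the next statement they are fixed, as in \cite{CC1}.

\begin{thm}[Characterization of the linear rate]\label{th:iff}
Let $D(\gamma)\neq\{0\}$. The following are equivalent:
\begin{itemize}
\item[(a)] $\gamma$ is single-valued and locally Lipschitz continuous on $D(\gamma)$;
\item[(b)] $E_\beta=O(\beta)$ as $\beta\searrow0$, for every fixed $\D$ and every family $\{\D_\beta\}$ satisfying \eqref{A1}--\eqref{A4} with some $R$ independent of $\beta$.
\end{itemize}
\end{thm}

\begin{thm}[The double obstacle]\label{th:obstacle}
Let $\gamma$ and $g$ be given by \eqref{dob}. There are $R,c,\beta_0>0$ for which the following holds.
\begin{itemize}
\item[(i)] There are smooth data $\D_\beta=\D$, independent of $\beta$ and satisfying \eqref{A1}--\eqref{A4}, such that $\norm{\hu_t}_{L^2(Q)}\ge c\beta^{1/2}$ for all $\beta\le\beta_0$.
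\item[(ii)] For every $\beta\le\beta_0$ there is a pair $(\D,\D_\beta)$ satisfying \eqref{A1}--\eqref{A4} for which each of the five terms in \eqref{E} is at least $c\beta^{1/2}$.
\end{itemize}
\end{thm}

\begin{remark}
Except in Theorem~\ref{th:obstacle}(i), the lower bounds use perturbations of size $O(\beta)$ of the data, as allowed in \cite{CC1}. We do not determine the best rate for each graph and each norm under the additional constraint $\D_\beta=\D$. As in \cite{CC1}, the constants may depend on $\alpha$.
\end{remark}

\section{Notation and basic estimates}\label{s4}

The letter $c$ denotes positive constants, which may change from line to line and never depend on $\beta$. In Sections~\ref{s4}--\ref{s6} they do not depend on $\gamma$, and they remain valid on shorter time intervals. We write $Q_t=\Omega\times(0,t)$, $\X_t$ for the analogue of $\X$ on $(0,t)$, $(\cdot,\cdot)$ for the scalar product of $H$, and $S(t)=e^{t\Delta}$.

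\medskip\noindent
\textbf{The heat equation.} For a fixed $a>0$, the solutions of $z_t-a\Delta z=h$ satisfy
\begin{gather}
\norm{z}_\X\le c\big(\norm{z(0)}_H+\norm{h}_\Y\big),\label{heat1}\\
\norm{z}_\Z\le c\big(\norm{z(0)}_V+\norm{h}_{L^2(Q)}\big),\qquad
\tau^{1/2}\norm{z}_{\Z(\tau)}\le c\big(\norm{z(0)}_H+\norm{h}_{L^2(Q)}\big).\label{heat2}
\end{gather}
Differential inequalities are understood against nonnegative test functions in $V$, so the comparison principle applies to them. If $z\in\Z$ and $h=z_t-\Delta z$, then Stampacchia's lemma and Kato's inequality give
\begin{equation}\label{kato}
h=0\ \text{ a.e.\ on }\{z=0\},\qquad (z^+)_t-\Delta z^+\le h\,\chi_{\{z>0\}} .
\end{equation}

\medskip\noindent
\textbf{The phase equation.} Given $\theta\in L^2(Q)$ and $u_0\in H$ with $\phi(u_0)\in L^1(\Omega)$, the problem
\begin{equation}\label{phase}
u_t-\Delta u+\xi=F:=\theta-g(u),\qquad\xi\in\gamma(u),\qquad u(0)=u_0
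\end{equation}
has a unique solution with $u\in H^1(0,T;V')\cap\X$ and $\xi\in L^2(Q)$ (see \cite{Bre} and \cite[Section~5]{CC1}). Testing by $u$ and, in the Yosida approximation, by $\xi$, one obtains
\begin{equation}\label{ph1}
\norm{u}_{\X_t}^2\le c\big(1+\norm{u_0}_H^2+\norm{\theta}_{L^2(Q_t)}^2\big),\qquad
\norm{\xi}_{L^2(Q)}^2\le\norm{F}_{L^2(Q)}^2+2\norm{\phi(u_0)}_{L^1(\Omega)}.
\end{equation}
For the difference of two solutions, testing by $\hu$ gives
\begin{equation}\label{ph2}
\norm{\hu}_{\X_t}^2+\int_{Q_t}|\hx|\,|\hu|\le c\big(\norm{\hu_0}_H^2+\norm{\hth}_{L^2(Q_t)}^2\big).
\end{equation}

\medskip\noindent
\textbf{The balance equation.} For a given $u$ and $\beta\in[0,1]$, equation \eqref{1} is linear and is solved by expansion in eigenfunctions. The enthalpy $e=w_t+u$ satisfies $e_t-\alpha\Delta e=f-\alpha\Delta u+\beta\Delta w$, where $w(t)=w_0+\int_0^t(e-u)$. So \eqref{heat1} and the Gronwall lemma yield
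\begin{equation}\label{th1}
\norm{w_t}_{\X_t}\le c\big(\norm{f}_\Y+\norm{w_0}_V+\norm{v_0}_H+\norm{u}_{\X_t}\big).
\end{equation}
Two consequences are
\begin{gather}
\norm{w_t}_{L^2(Q_t)}^2\le c\Big(\norm{f}_\Y^2+\norm{w_0}_V^2+\norm{v_0}_{V'}^2+\int_0^t\norm{u}_{\X_s}^2\,ds\Big),\label{th2}\\
\norm{w}_{W^{1,\infty}(0,T;V)\cap H^1(0,T;W)}\le c\big(\norm{f-u_t}_{\Y_1}+\norm{w_0}_W+\norm{v_0}_V\big).\label{th3}
\end{gather}
For \eqref{th2}, split off the solution having $v_0$ as its only nonzero datum, and apply \eqref{th1} to its image under $(I-\Delta)^{-1/2}$. For the remainder, integrate the square of \eqref{th1} in time. For \eqref{th3}, regard $f-u_t$ as the source and apply \eqref{th1} to $(I-\Delta)^{1/2}w$.

For fixed data, define $\mathcal T:L^2(Q)\to L^2(Q)$ as follows: given $\theta$, solve \eqref{phase}, insert $u$ in \eqref{1}, and set $\mathcal T\theta=w_t$. By \eqref{ph2} and \eqref{th2},
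\[
\norm{\mathcal T\theta_1-\mathcal T\theta_2}_{L^2(Q_t)}^2\le c\int_0^t\norm{\theta_1-\theta_2}_{L^2(Q_s)}^2\,ds .
\]
Hence, in any dimension, the iterates of $\mathcal T$ converge to its unique fixed point, which is the temperature of the solution of $\Pab$.

\medskip\noindent
\textbf{The error equations.} Assume \eqref{A1}, and put $\theta=w_t$, $\theta_\beta=\partial_tw_\beta$. From \eqref{ph1}, \eqref{th1}, \eqref{th2}, the Gronwall lemma and a comparison in the equations, we get for both solutions
\begin{equation}\label{unif}
\norm{\theta}_\X+\norm{\theta_t}_\Y+\norm{u}_\X+\norm{\xi}_{L^2(Q)}\le c .
\end{equation}
The differences satisfy
\begin{gather}
\hw_{tt}-\alpha\Delta\hw_t-\beta\Delta\hw+\hu_t=\widehat f+\beta\Delta w,\label{err1}\\
\hu_t-\Delta\hu+\hx=\hth-\big(g(u_\beta)-g(u)\big).\label{err2}
\end{gather}
Then \eqref{ph2}, \eqref{th2} and the Gronwall lemma give the first error estimate of \cite{CC1} in the form
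\begin{equation}\label{first}
\norm{\hth}_{L^2(Q)}^2+\norm{\hu}_\X^2+\int_Q|\hx|\,|\hu|\le c\beta^2 .
\end{equation}
If \eqref{A3} holds too, then $\Delta w$ is bounded in $L^2(Q)$ by \eqref{th3}. Applying \eqref{heat2} to \eqref{err2} and \eqref{th3} to \eqref{err1}, and also comparing terms in \eqref{err2}, we find
\begin{equation}\label{reduce}
E_\beta\le c\big(\beta+\norm{\hx}_{L^2(Q)}\big),\qquad\norm{\hx}_{L^2(Q)}\le cE_\beta .
\end{equation}
The problem is thus to estimate $\hx$ in $L^2(Q)$.

\section{A pointwise estimate for $\xi$}\label{s5}

In this section all constants depend on $\Omega$ only. We use the two-sided Gaussian bound for the kernel $p_t$ of $S(t)$ (see \cite[Chapter~3]{GS} or \cite{CK}): there is $C_0\ge1$ such that
\begin{equation}\label{gauss}
C_0^{-1}t^{-N/2}e^{-C_0|x-z|^2/t}\le p_t(x,z)\le C_0t^{-N/2}e^{-|x-z|^2/(C_0t)}
\end{equation}
for $x,z\in\Omega$ and $0<t\le1$. Pointwise values of $S(t)h$ are defined through the kernel. We fix
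\[
\kappa=\frac1{N+1},\qquad\Lambda=4C_0^2,\qquad\ell=\Lambda^2 .
\]

\begin{lem}\label{kernel}
Let $0<\tau\le a\le2\Lambda\tau$ and $\ell\tau\le b\le\ell\Lambda\tau\le1$, and let $0\le h\in H$. Then
\begin{equation}\label{k1}
S(a)h\le c\,S(b)h .
\end{equation}
If moreover $s>0$, $a+s\le2\Lambda\tau$, and $\chi$ is the characteristic function of a measurable set, then
\begin{equation}\label{k2}
S(a)\big(\chi\,S(s)h\big)\le c\,(\tau/s)^{1/2}\,\big(S(a)\chi\big)^\kappa\,S(b)h .
\end{equation}
\end{lem}

\begin{proof}
For $\tau\le t\le2\Lambda\tau$ and $\nu\in\{0,\kappa\}$ we have $(1-\nu)/(C_0t)\ge1/(4C_0\Lambda\tau)\ge C_0/b$. Hence \eqref{gauss} gives $p_t^{1-\nu}\le c\,\tau^{N\nu/2}p_b$. The case $\nu=0$ is \eqref{k1}.

The operator on the left of \eqref{k2} has kernel $\int_\Omega p_a(x,x')\chi(x')p_s(x',z)\,dx'$. This is bounded both by $p_{a+s}(x,z)$ and by $C_0s^{-N/2}(S(a)\chi)(x)$. The geometric mean of these bounds, with weights $1-\kappa$ and $\kappa$, is at most
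\[
c\,(\tau/s)^{N\kappa/2}\big((S(a)\chi)(x)\big)^\kappa\,p_b(x,z).
\]
Since $N\kappa<1$ and $s\le2\Lambda\tau$, \eqref{k2} follows.
\end{proof}

\begin{propos}[Pointwise bound]\label{pointwise}
There is a constant $C_*$, depending only on $\Omega$, with the following property. Let $u\in\Z(-1)$ and $\xi,F\in L^2(-1,T;H)$ satisfy
\[
u_t-\Delta u+\xi=F,\qquad\xi\in\gamma(u)\qquad\text{a.e.\ in }\Omega\times(-1,T).
\]
Let $P\in L^2(Q)$ be such that, for a.a.\ $(x,t,\sigma)\in Q\times(0,1/\ell)$,
\begin{equation}\label{Pcond}
P(x,t)\ge\max\Big\{|F(x,t)|,\ \norm{u}_{L^\infty(-1,T;L^1(\Omega))},\ \big(S(\ell\sigma)|F(t-\sigma)|\big)(x)\Big\}.
\end{equation}
Then $|\xi|\le C_*P$ a.e.\ in $Q$.
\end{propos}

\begin{proof}
We shall choose $C_*\ge1$ so that, for every $k>0$,
\begin{equation}\label{level}
\xi\le C_*k\quad\text{a.e.\ on }\{P\le k\}.
\end{equation}
Letting $k$ run over the positive rationals gives $\xi\le C_*P$. The lower bound follows by considering $-u$ and the graph $-\gamma(-\,\cdot)$.

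The range of $\gamma$ is an interval containing $0$, so \eqref{level} is trivial unless $C_*k\in\gamma(r_0)$ for some $r_0$, necessarily nonnegative. Put $y=(u-r_0)^+$ and $\chi=\chi_{\{u>r_0\}}$. By \eqref{kato} and monotonicity,
\begin{equation}\label{sub}
y_t-\Delta y+C_*k\,\chi\le|F| .
\end{equation}
We are going to show that $y=0$ a.e.\ on $\{P\le k\}$. Fix a point $(x_0,t_0)$ of this set at which \eqref{Pcond} holds for a.a.\ $\sigma$. Write $y_\sigma,\chi_\sigma,F_\sigma$ for the three functions at time $t_0-\sigma$, and define
\[
m(\tau)=\big(S(\Lambda\tau)y_\tau\big)(x_0),\qquad n(\tau)=\frac{m(\tau)}{k\tau},\qquad0<\tau\le1/\ell .
\]
The constants $c,c_1,c_2$ below do not depend on $C_*$.

\smallskip\noindent
\emph{Step 1: the density of the set $\{u>r_0\}$.} Let $\tau\le1/(\ell\Lambda)$. For $\tau\le\sigma\le\sigma'\le\Lambda\tau$, inequality \eqref{sub} and the comparison principle give
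\begin{equation}\label{duh}
y_\sigma+C_*k\int_\sigma^{\sigma'}S(s-\sigma)\chi_s\,ds\le S(\sigma'-\sigma)y_{\sigma'}+\int_\sigma^{\sigma'}S(s-\sigma)|F_s|\,ds .
\end{equation}
Set $a_\sigma=(\Lambda-1)\tau+\sigma\in[\Lambda\tau,2\Lambda\tau]$ and
\[
\mu(\sigma)=\big(S(a_\sigma)y_\sigma\big)(x_0),\qquad\nu(\sigma)=\big(S(a_\sigma)\chi_\sigma\big)(x_0).
\]
Then $\mu(\tau)=m(\tau)$, and $\mu(\Lambda\tau)\le c\,m(\Lambda\tau)$ by \eqref{k1} with $b=\ell\tau$. Also $(S(a_s)|F_s|)(x_0)\le ck$ for a.a.\ $s\in(\tau,\Lambda\tau)$, by \eqref{k1} with $b=\ell s$ and \eqref{Pcond}. Applying $S(a_\sigma)$ to \eqref{duh}, we obtain
\begin{equation}\label{mono}
\mu(\sigma)+C_*k\int_\sigma^{\sigma'}\nu(s)\,ds\le\mu(\sigma')+ck\tau .
\end{equation}
On the whole interval $[\tau,\Lambda\tau]$, this shows that there is $\sigma\in[\tau,2\tau]$ with
\begin{equation}\label{dens}
\nu(\sigma)\le c\,\big(n(\Lambda\tau)+1\big)/C_* .
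\end{equation}

\smallskip\noindent
\emph{Step 2: passage to a smaller scale.} Write \eqref{duh} for this $\sigma$ and for $\sigma'=\Lambda\tau$, and drop the second term. Multiply by $\chi_\sigma$, which leaves $y_\sigma$ unchanged, and apply $S(a_\sigma)$. We use \eqref{k2} with $b=\ell\tau$ for the first term on the right, where $\Lambda\tau-\sigma\ge2\tau$, and with $b=\ell s$ inside the integral. The result is
\[
\mu(\sigma)\le c\,\nu(\sigma)^\kappa\Big(m(\Lambda\tau)+k\int_\sigma^{\Lambda\tau}\Big(\frac{\tau}{s-\sigma}\Big)^{1/2}ds\Big)
\le c\,\nu(\sigma)^\kappa\big(m(\Lambda\tau)+k\tau\big).
\]
By \eqref{mono} we have $m(\tau)\le\mu(\sigma)+ck\tau$. In view of \eqref{dens}, we arrive at
\begin{equation}\label{rec}
n(\tau)\le c_1+c_1C_*^{-\kappa}\big(n(\Lambda\tau)+1\big)^{1+\kappa}.
\end{equation}

\smallskip\noindent
\emph{Step 3: iteration.} As $0\le y\le|u|$, \eqref{gauss} and \eqref{Pcond} give $n(1/\ell)\le c_2$. Let $B=\max\{c_2,c_1+1\}$, and fix $C_*\ge1$ so large that $c_1C_*^{-\kappa}(B+1)^{1+\kappa}\le1$. By \eqref{rec} and induction, $n(\tau_j)\le B$ for $\tau_j=\Lambda^{-j}/\ell$, $j\ge0$. In particular $m(\tau_j)\to0$.

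Thus the functions $S(\Lambda\tau_j)y(\cdot-\tau_j)$ tend to $0$ a.e.\ on $\{P\le k\}$. They also tend to $y$ in $L^2(Q)$, so $u\le r_0$ a.e.\ on that set. Where $u<r_0$, monotonicity gives $\xi\le C_*k$. Almost everywhere on $\{u=r_0\}$ we have $\xi=F\le P$, by \eqref{kato}. This proves \eqref{level}.
\end{proof}

\section{Proof of the error estimate for arbitrary graphs}\label{s6}

By a \emph{supersolution} we mean a function $P\in H^1(0,T;V')\cap\X$ such that
\[
P_t-\ell\Delta P\ge0,\qquad P(0)\ge0,
\]
with the constant $\ell$ of Section~\ref{s5}. By comparison,
\begin{equation}\label{super}
0\le S(\ell\sigma)P(t-\sigma)\le P(t)\qquad\text{for }0\le\sigma\le t\le T.
\end{equation}
The first lemma is a variant of a known construction, cf.~\cite{Pie}.

\begin{lem}\label{major}
Let $F\in\X$ with $F_t\in\Y$. There are supersolutions $P_j$, $j\ge1$, such that
\[
|F|\le\sum_jP_j,\qquad\sum_j\norm{P_j}_\X\le c\big(\norm{F}_\X+\norm{F_t}_\Y\big).
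\]
\end{lem}

\begin{proof}
It is enough to majorize $F$, since $-F$ is treated in the same way and supersolutions are nonnegative. Let $h=F_t-\ell\Delta F\in\Y$. If $h\in L^2(Q)$, solve the obstacle problem
\[
z_t-\ell\Delta z+\zeta=-h,\qquad\zeta\in\partial I_{[0,+\infty)}(z),\qquad z(0)=|F(0)| .
\]
Then $z\ge0$ and $\zeta\le0$, so $P=F+z$ is a supersolution and $P\ge F$. Since $\zeta z=0$, testing by $z$ and using \eqref{heat1} for $F$ give $\norm{P}_\X\le c(\norm{F(0)}_H+\norm{h}_\Y)$.

In general, $L^2(Q)$ is dense in $\Y$, so we can write $h=\sum_jh_j$ with $h_j\in L^2(Q)$ and $\sum_j\norm{h_j}_\Y\le2\norm{h}_\Y$. Let $F_j$ solve $\partial_tF_j-\ell\Delta F_j=h_j$, with $F_1(0)=F(0)$ and $F_j(0)=0$ for $j>1$. Then $F=\sum_jF_j$ in $\X$, and we apply the previous construction to each $F_j$.
\end{proof}

Now let $(u_i,\xi_i)$, $i=1,2$, solve \eqref{phase} with data $\theta_i\in L^2(Q)$ and $u_{0,i}\in V$, $\phi(u_{0,i})\in L^1(\Omega)$. Then $u_i\in\Z$ by \eqref{heat2}. We put $F_i=\theta_i-g(u_i)$, denote the differences by hats, and set
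\[
\delta=\norm{\hu_0}_H+\norm{\hth}_{L^2(Q)} .
\]
By \eqref{ph2}, $\norm{\hu}_\X+\norm{\widehat F}_{L^2(Q)}\le c\,\delta$.

\begin{lem}[Weighted $L^1$ estimate]\label{weighted}
For every supersolution $P$,
\[
\int_Q|\hx|\,P\le c\,\delta\,\norm{P}_\X .
\]
\end{lem}

\begin{proof}
We have $\hx\sign\hu=|\hx|$ where $\hu\ne0$, and $\hx=\widehat F$ a.e.\ where $\hu=0$. So \eqref{kato}, applied to $\pm\hu$, gives
\[
|\hu|_t-\Delta|\hu|+|\hx|\le|\widehat F| .
\]
Let $Z$ solve $Z_t-\Delta Z=|\widehat F|$, $Z(0)=|\hu_0|$, and put $Y=Z-|\hu|$. Then $Y_t-\Delta Y\ge|\hx|$ and $Y(0)=0$, whence $Y\ge0$. Moreover $\norm{Y}_\X\le c\,\delta$. Test the inequality for $Y$ by $P$, test the one for $P$ by $Y$, and add:
\[
\int_Q|\hx|\,P\le\big(Y(T),P(T)\big)+(1+\ell)\int_Q\nabla Y\cdot\nabla P\le c\,\delta\,\norm{P}_\X .\qedhere
\]
\end{proof}

\begin{propos}[H\"older dependence in strong norms]\label{holder}
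Assume in addition that $\theta_i\in\X$, $\partial_t\theta_i\in\Y$, $u_{0,i}\in W$, and that $\xi_{0,i}\in H$ satisfies $\xi_{0,i}\in\gamma(u_{0,i})$ a.e. Set
\[
M=1+\sum_{i=1}^2\big(\norm{\theta_i}_\X+\norm{\partial_t\theta_i}_\Y+\norm{u_{0,i}}_W+\norm{\xi_{0,i}}_H\big).
\]
Then
\[
\norm{\hu}_\Z^2+\norm{\hx}_{L^2(Q)}^2\le c\,M\delta,
\]
where $c$ depends only on $\Omega$, $T$ and $g$.
\end{propos}

\begin{proof}
Since $\phi(u_{0,i})\le\xi_{0,i}u_{0,i}$, estimates \eqref{ph1} and \eqref{heat2} give $\norm{u_i}_\Z\le cM$. Hence $\norm{F_i}_\X+\norm{\partial_tF_i}_\Y\le cM$. Let $P_{i,j}$ be the supersolutions given by Lemma~\ref{major} for $F_i$.

For $-1<t<0$ we set $u_i=u_{0,i}$, $\xi_i=\xi_{0,i}$ and $F_i=G_i:=-\Delta u_{0,i}+\xi_{0,i}$. By \eqref{gauss}, the function $G_i^*=\sup_{0<s\le1}S(s)|G_i|$ is bounded by a constant times the Hardy--Littlewood maximal function of the extension of $G_i$ by zero. Therefore $\norm{G_i^*}_H\le cM$. Define
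\[
P^{(i)}(t)=\norm{u_i}_{L^\infty(-1,T;L^1(\Omega))}+S(\ell t)G_i^*+\sum_jP_{i,j}(t).
\]
This function satisfies \eqref{Pcond}. Indeed, the last bound in \eqref{Pcond} follows from \eqref{super} if $\sigma<t$, while for $t<\sigma<1/\ell$ we have $S(\ell\sigma)|G_i|\le S(\ell t)G_i^*$. Proposition~\ref{pointwise} yields $|\xi_i|\le C_*P^{(i)}$.

Each $P^{(i)}$ is a series of supersolutions whose norms in $\X$ add up to at most $cM$. Applying Lemma~\ref{weighted} term by term, we get
\[
\int_Q|\hx|^2\le C_*\int_Q|\hx|\,\big(P^{(1)}+P^{(2)}\big)\le c\,M\delta .
\]
Finally, $\norm{\hu_0}_V^2\le c\norm{\hu_0}_H\norm{\hu_0}_W\le cM\delta$ and $\delta\le cM$. So the bound for $\hu$ follows from \eqref{heat2}.
\end{proof}

\noindent
\textbf{Proof of Theorem~\ref{th:half}.} Under \eqref{A1}--\eqref{A2} we apply Proposition~\ref{holder} to $u_\beta$ and $u$. We have $M\le c$ by \eqref{unif} and $\delta\le c\beta$ by \eqref{first}. This proves (ii), and (iii) follows from \eqref{reduce}.

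If only \eqref{A1} holds, then \eqref{unif} and \eqref{heat2} give, for both solutions,
\[
\int_{\tau/4}^{\tau/2}\big(\norm{u(t)}_W^2+\norm{\xi(t)}_H^2\big)\,dt\le c/\tau .
\]
So there is $t_0\in(\tau/4,\tau/2)$ at which both solutions satisfy $\xi(t_0)\in\gamma(u(t_0))$ a.e.\ and $\norm{u(t_0)}_W+\norm{\xi(t_0)}_H\le c/\tau$. Proposition~\ref{holder} applies on $(t_0,T)$ with $M\le c/\tau$ and $\delta\le c\beta$, and this gives (i).\qed

\section{$L^\infty$ estimates and the upper bound}\label{s7}

If $\gamma$ is single-valued, then by maximality $D(\gamma)$ is an open interval and $\gamma$ is continuous on it. We shall also use that $S$ is analytic on $L^1(\Omega)$ (see, e.g., \cite{CKO}). By duality, on bounded time intervals,
\begin{equation}\label{analytic}
\norm{S(t)v}_\infty+\norm{t\Delta S(t)v}_\infty\le c\,\norm{v}_\infty .
\end{equation}

\begin{lem}\label{bounded}
Let $\gamma$ be single-valued and let \eqref{A1}, \eqref{A2}, \eqref{A4} hold. Then $|u|,|\xi|,|u_\beta|,|\xi_\beta|\le K$ a.e.\ in $Q$, where $K$ depends only on $\Omega,T,\alpha,g,\gamma,R$.
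\end{lem}

\begin{proof}
We treat all $\beta\in[0,1]$ at once and omit the index. For $\lambda\ge1$ put $q(t)=t^{-1/2}e^{\lambda t}$. Elementary computations give
\begin{equation}\label{q}
1\le T^{1/2}q(t),\qquad\lambda\int_0^tq\le3q(t),\qquad\int_{t'}^tq\le2(t-t')\,q(t)\quad(0\le t'\le t).
\end{equation}
We claim that, for a suitable $\lambda$, the map $\mathcal T$ of Section~\ref{s4} leaves invariant the nonempty closed set $\{\theta\in L^2(Q):|\theta|\le\lambda q\}$. Take $\theta$ in this set and let $(u,\xi)$ solve \eqref{phase}. In Steps 1 and 2 the constants do not depend on $\lambda$.

\smallskip\noindent
\emph{Step 1: the phase equation.} Comparison with spatially constant functions gives
\begin{equation}\label{ubd}
\norm{u(t)}_\infty\le c\Big(1+\lambda\int_0^tq\Big).
\end{equation}
Hence $|F|\le h:=c\lambda q$. Fix $t_1\in(0,T]$ and let $k=R+2h(t_1)$. Suppose that $k=\gamma(r_0)$ for some $r_0$; then $u_0\le r_0$ by \eqref{A4}. The function
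\[
z(t)=\max_{0\le t'\le t}\int_{t'}^t(h-k)
\]
is absolutely continuous and nonnegative, and $z'\ge h-k$. By \eqref{q}, it vanishes at $t_1$. Where $u>r_0+z$ we have $F-\xi-z'\le0$. So testing \eqref{phase} by $(u-r_0-z)^+$ gives $u\le r_0+z$, and in particular $u(t_1)\le r_0$. If instead $k$ is not in the range of $\gamma$, then $\gamma<k$ everywhere. Arguing in the same way from below, we conclude that
\[
|\xi|\le R+2h\le c\lambda q\quad\text{a.e.\ in }Q .
\]

\smallskip\noindent
\emph{Step 2: the balance equation.} Let $w_t=\mathcal T\theta$ and $b=\beta/\alpha$. The function $\varphi=w_t+bw$ solves $\varphi_t-\alpha\Delta\varphi=f-u_t+bw_t$. Therefore
\begin{equation}\label{volt}
w_t(t)=\Theta(t)+b\big(S(\alpha t)-I\big)w_0-J(t)+b\int_0^t\big(S(\alpha(t-s))-I\big)w_t(s)\,ds,
\end{equation}
where $J(t)=\int_0^tS(\alpha(t-s))u_t(s)\,ds$. Introduce the operators
\[
A(t)=\int_0^tS(\alpha(t-s))S(s)\,ds=t\int_0^1S\big((1-\sigma+\sigma\alpha)t\big)\,d\sigma .
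\]
Since $u_t-\Delta u=F-\xi$, we have
\[
J(t)=\Delta A(t)u_0+\int_0^tA'(t-s)(F-\xi)(s)\,ds,
\]
as one checks on each eigenspace of $\Delta$. By \eqref{analytic}, the operators $\Delta A(t)$ and $A'(t)$ are uniformly bounded on $L^\infty(\Omega)$. Step 1 and \eqref{q} then give $\norm{J(t)}_\infty\le c\,q(t)$.

So the first three terms on the right of \eqref{volt} are bounded by $c\,q(t)$. The kernel of this Volterra equation has norm at most $2/\alpha$, both in $H$ and in $L^\infty(\Omega)$. Summing the Neumann series, we obtain $|w_t|\le c\,q+c\int_0^tq\le c_3\,q$. The claim holds with $\lambda=\max\{1,c_3\}$.

\smallskip\noindent
\emph{Step 3: conclusion.} The fixed point of $\mathcal T$ lies in the invariant set. By \eqref{ubd} and Step 1, the solution satisfies $|u|\le c$ and $|F|+|\xi|\le c\,t^{-1/2}$. It remains to bound $\xi$ for small times. The set of $r\in D(\gamma)$ with $|r|\le R$ and $|\gamma(r)|\le R$ is a compact interval $[r_-,r_+]$, which contains $0$ and the values of $u_0$. By comparison, $r_--c\,t^{1/2}\le u(t)\le r_++c\,t^{1/2}$. Since $D(\gamma)$ is open, $u$ stays in a fixed compact subset of $D(\gamma)$ up to a fixed positive time, and there $\gamma$ is bounded.
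\end{proof}

\noindent
\textbf{Proof of Theorem~\ref{th:exact}(i).} If $\gamma$ is multivalued, choose $K$ with $\omega_K(0)>0$. Then $\beta^{1/2}\le c\,\varrho_K(\beta)$, and Theorem~\ref{th:half}(iii) gives the result.

Otherwise, take $K$ from Lemma~\ref{bounded}. Dividing the segment between $u$ and $u_\beta$ into parts of length at most $\beta$, we see that
\[
|\hx|\le\omega_K(\beta)\big(1+|\hu|/\beta\big)\quad\text{a.e.\ in }Q .
\]
Lemma~\ref{weighted} with $P=1$ and estimate \eqref{first} now give
\[
\int_Q|\hx|^2\le\omega_K(\beta)\Big(\int_Q|\hx|+\frac1\beta\int_Q|\hx|\,|\hu|\Big)\le c\,\beta\,\omega_K(\beta).
\]
We conclude by \eqref{reduce}.\qed

\section{Lower bounds}\label{s8}

\textbf{Perturbation of a stationary state.} Let $u_0\in W\cap C^2(\overline\Omega)$, and let $\xi_0\in\gamma(u_0)$ be a bounded selection such that
\begin{equation}\label{stat}
v_0:=-\Delta u_0+\xi_0+g(u_0)\in W\cap C^2(\overline\Omega).
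\end{equation}
With $w_0=0$ and $f=-\alpha\Delta v_0$, the solution of $\Pa$ is $(tv_0,u_0,\xi_0)$, and $\Theta=v_0$. We obtain $\D_\beta$ from $\D$ by replacing $u_0$ with $u_0\pm2\beta$. Conditions \eqref{A1}--\eqref{A4} hold uniformly in $\beta$, provided that $u_0$ and $v_0$ stay bounded in $C^2(\overline\Omega)$ and that $\gamma^0(u_0\pm2\beta)$ is defined and stays bounded.

\begin{lem}\label{lower}
In this situation, suppose that $(u_0,\xi_0)$ equals a constant $(r,\eta)$ on a measurable set $B\subseteq\Omega$. Let $\eta'\in\gamma(r')$ with $|r'-r|\le\beta$ and $\omega:=\pm(\eta'-\eta)\ge0$, the sign being that in $u_0\pm2\beta$. Then
\[
E_\beta^2\ge c\,|B|\,(\beta^2+\beta\omega).
\]
\end{lem}

\begin{proof}
Consider the sign $+$; the other case is symmetric. For a.a.\ $x\in B$, the function $u_\beta(x,\cdot)$ is absolutely continuous and starts from a value not less than $r'+\beta$. As long as it exceeds $r'$, we have $\hx\ge\omega$. If this is so on all of $(0,T)$, then $\int_0^T|\hx|^2dt\ge T\omega^2$. Otherwise, let $t_1$ be the first time at which it equals $r'$. Then
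\[
\int_0^{t_1}\big(|\hu_t|^2+|\hx|^2\big)\,dt\ge2\omega\int_0^{t_1}|\hu_t|\,dt\ge2\beta\omega .
\]
Integrating over $B$ and using \eqref{reduce}, we get $E_\beta^2\ge c|B|\min\{\omega^2,\beta\omega\}$. Moreover $E_\beta^2\ge\norm{\hu_0}_H^2\ge4|B|\beta^2$. The two bounds together give the assertion.
\end{proof}

\noindent
\textbf{Proof of Theorem~\ref{th:exact}(ii).} Fix $r_*$ and $\beta_0\le1$ such that $[r_*-3\beta_0,r_*+3\beta_0]\subset D(\gamma)$. For $\beta\le\beta_0$, let $(r_i,\eta_i)$, $i=1,2$, attain the maximum defining $\omega_K(\beta)$, with $\eta_1\le\eta_2$. If $r_1\le r_*$, take $(u_0,\xi_0)\equiv(r_1,\eta_1)$ and the sign $+$. Otherwise take $(u_0,\xi_0)\equiv(r_2,\eta_2)$ and the sign $-$. In both cases $u_{0,\beta}$ lies between $u_0$ and one of the points $r_*\pm3\beta_0$. Since $\gamma^0$ is monotone, $\gamma^0(u_{0,\beta})$ is bounded independently of $\beta$. Lemma~\ref{lower} with $B=\Omega$ concludes the proof.\qed

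\medskip\noindent
\textbf{Proof of Theorem~\ref{th:iff}.} If (a) holds, then $\omega_K(\beta)=O(\beta)$ for every $K$, and (b) follows from Theorem~\ref{th:exact}(i). Suppose that (a) fails. We construct a fixed stationary state and perturbations such that $E_\beta/\beta\to\infty$ along a sequence. For the other values of $\beta$ one can set $\D_\beta=\D$.

\smallskip\noindent
\emph{Case 1: $\gamma(r)$ has more than one element for some $r$.} Since $D(\gamma)$ is a nondegenerate interval, we can choose the sign so that $r\pm2\beta\in D(\gamma)$ for small $\beta$. Pick $\eta,\eta'\in\gamma(r)$ with $\pm(\eta'-\eta)>0$. Lemma~\ref{lower}, with $(u_0,\xi_0)\equiv(r,\eta)$ and $r'=r$, gives $E_\beta\ge c\beta^{1/2}$.

\smallskip\noindent
\emph{Case 2: $\gamma$ is single-valued and $|\gamma(r_j)-\gamma(r)|/|r_j-r|\to\infty$ for some $r_j\to r\in D(\gamma)$.} We apply Lemma~\ref{lower} with $u_0\equiv r$, $r'=r_j$ and $\beta=|r_j-r|$.

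\smallskip\noindent
\emph{Case 3: neither of the above holds.} Since (a) fails, there are $r_j\to r_*\in D(\gamma)$ and $\beta_j\searrow0$ with
\[
M_j:=\frac{\gamma(r_j+\beta_j)-\gamma(r_j)}{\beta_j}\to\infty .
\]
Since Case 2 is excluded, the continuous function $h(s)=(\gamma+g)(r_*+s)-(\gamma+g)(r_*)$ satisfies $|h(s)|\le L|s|$ near $0$, and $\varepsilon_j:=r_j-r_*\ne0$ for large $j$. We construct a stationary state with a plateau at each level $r_j$.

Take disjoint balls $B(x_j,\delta_j)$, with small radii $\delta_j\to0$, in a compact subset of $\Omega$. Passing to a subsequence of $(r_j,\beta_j)$, we may assume that
\[
|\varepsilon_j|\le\delta_j^5,\qquad M_j\delta_j^N\to\infty .
\]
The functions $h_j(U)=\delta_j^2\,h(\varepsilon_jU)/\varepsilon_j$ satisfy $|h_j|\le2L\delta_j^2$ on $[-2,2]$.

Let $\mathcal C$ be the space of continuous radial functions on the annulus $\{1/2\le|x|\le1\}$. Let $e_1,e_2$ be a basis of the radial harmonic functions there. Choose smooth radial functions $b_1,b_2$, compactly supported in the open annulus, with $\int b_ie_l=1$ for $i=l$ and $\int b_ie_l=0$ otherwise. For $v\in\mathcal C$ put $a_i(v)=\int ve_i$, and let $y=\mathcal Gv$ be the radial solution of
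\[
\Delta y=v-a_1(v)b_1-a_2(v)b_2,\qquad y=y'=0\ \text{ at }|x|=1/2 ,
\]
where $\Delta$ is meant in the classical sense. The right-hand side is orthogonal to $e_1$ and $e_2$. By Green's formula, and since the Wronskian of $e_1,e_2$ does not vanish, we also have $y=y'=0$ at $|x|=1$. The linear operator $\mathcal G$ is bounded from $\mathcal C$ into $C^2$.

Fix a smooth radial function $\zeta$ with $0\le\zeta\le1$, $\zeta=1$ for $|x|\le1/2$ and $\zeta=0$ for $|x|\ge1$. If the radii are small enough, the compact continuous map
\[
y\mapsto\mathcal G\big(h_j(\zeta+y)-h_j(1)\zeta\big)
\]
sends the closed unit ball of $\mathcal C$ into itself. By Schauder's theorem it has a fixed point $y_j$. We extend $y_j$ by zero. The extension is $C^2$, because $y_j$, $y_j'$ and $\Delta y_j$ vanish on both spheres. Then $U_j=\zeta+y_j$ satisfies, in all of $\R^N$,
\[
-\Delta U_j+h_j(U_j)=\Psi_j:=-\Delta\zeta+h_j(1)\zeta+a_{1,j}b_1+a_{2,j}b_2 ,
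\]
with bounded coefficients $a_{i,j}$. Both $U_j$ and $\Psi_j$ are supported in the closed unit ball and are bounded in $C^2$, uniformly in $j$. Define
\[
u_0(x)=r_*+\sum_j\varepsilon_j\,U_j\Big(\frac{x-x_j}{\delta_j}\Big).
\]
The function $v_0$ in \eqref{stat} is then
\[
v_0(x)=(\gamma+g)(r_*)+\sum_j\varepsilon_j\delta_j^{-2}\,\Psi_j\Big(\frac{x-x_j}{\delta_j}\Big).
\]
In both series the terms have disjoint supports and $C^2$ norms $O(\delta_j)$. Hence $u_0,v_0\in W\cap C^2(\overline\Omega)$. Moreover, $u_0$ takes values in a small neighbourhood of $r_*$, and $u_0=r_j$ on $B(x_j,\delta_j/2)$. For large $j$, Lemma~\ref{lower} with $r'=r_j+\beta_j$ gives $E_{\beta_j}^2\ge c\,\delta_j^NM_j\beta_j^2$. So (b) fails.\qed

\medskip\noindent
\textbf{Proof of Theorem~\ref{th:obstacle}(i).} Let $\psi\in W$ be an eigenfunction, $-\Delta\psi=\lambda\psi$ with $\lambda>0$. It is smooth and changes sign. For $\beta\in[0,1]$, let $(a_\beta,b_\beta)$ solve
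\[
a''+\alpha\lambda a'+\beta\lambda a+b'=-\lambda,\qquad b'+(\lambda-2)b=a',\qquad a(0)=a'(0)=b(0)=0 .
\]
This solution depends continuously on $\beta$. Since $b_0''(0)=-\lambda$, we can fix $t_0\in(0,T)$ with $b_0(t_0)\ne0$. For both problems we take
\[
f=0,\qquad w_0=\psi,\qquad u_0=e^{-t_0},\qquad v_0=-e^{-t_0}.
\]
The solution of $\Pa$ is given by $u(t)=\min\{1,e^{t-t_0}\}$, $w_t=-u$ and $\xi=\chi_{\{t>t_0\}}$.

Put $t_\beta=t_0-L\beta$. If $L$ is a large constant and $\beta$ is small, then $|u+\beta b_\beta\psi|<1$ up to time $t_\beta$. By \eqref{err1}--\eqref{err2} and uniqueness, $\hw=\beta a_\beta\psi$ and $\hu=\beta b_\beta\psi$ on $[0,t_\beta]$. On the other hand $\hu(t_0)=u_\beta(t_0)-1\le0$. Therefore
\[
(L\beta)^{1/2}\norm{\hu_t}_{L^2(Q)}\ge\norm{\hu(t_\beta)-\hu(t_0)}_H\ge\beta\,\norm{(b_\beta(t_\beta)\psi)^+}_H\ge c\beta ,
\]
which is the assertion.\qed

\medskip\noindent
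\textbf{Proof of Theorem~\ref{th:obstacle}(ii).} Fix $\zeta\in C_c^\infty(\Omega)$ with $\zeta\not\equiv0$ and $|\zeta|\le1/2$, and set
\[
\psi=-\beta\Delta\big(\zeta\cos(x_1/\beta^{1/2})\big).
\]
Then $\psi$ has mean value zero, and $\psi=\zeta\cos(x_1/\beta^{1/2})+O(\beta^{1/2})$ uniformly. For small $\beta$ we have $|\psi|\le1$, the norm $\norm{\psi}_H$ is bounded away from $0$, and $\beta^{1/2}\norm{\psi}_V+\beta\norm{\psi}_W$ is bounded. Integration by parts gives, for $v\in W$,
\begin{equation}\label{psi}
|(v,\psi)|\le c\beta^{1/2}\norm{\nabla v}_H,\qquad|(v,\psi)|\le c\beta\norm{\Delta v}_H .
\end{equation}
By the spectral theorem and Jensen's inequality,
\begin{equation}\label{jensen}
(S(t)\psi,\psi)\ge\norm{\psi}_H^2\exp\big(-t\norm{\nabla\psi}_H^2/\norm{\psi}_H^2\big)\ge c\qquad\text{for }t\le3\beta .
\end{equation}
We choose $f=f_\beta=0$, $w_0=w_{0,\beta}=0$ and
\[
u_0=1-\beta(1+\psi),\qquad u_{0,\beta}=u_0-3\beta,\qquad v_0=1-2u_0,\qquad v_{0,\beta}=1-2u_{0,\beta}.
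\]
These data satisfy \eqref{A1}--\eqref{A4} with $R$ independent of $\beta$.

For both solutions, $F=\theta+2u$ equals $1$ at $t=0$. It is bounded in $H^1(0,T;H)$ by \eqref{heat2}, \eqref{th3} and \eqref{1}. So $\norm{F(t)-1}_H\le c\,t^{1/2}$. Let $\widetilde u$ and $\widetilde u_\beta$ solve $z_t-\Delta z+\gamma(z)\ni1$ with initial values $u_0$ and $u_{0,\beta}$. By monotonicity,
\[
\norm{u(t)-\widetilde u(t)}_H+\norm{u_\beta(t)-\widetilde u_\beta(t)}_H\le c\beta^{3/2}\qquad\text{for }t\le3\beta .
\]
By comparison $\widetilde u\ge\min\{1,1-2\beta+t\}$, so that $\widetilde u=1$ for $t\ge2\beta$. Moreover $\widetilde u_\beta(t)=1-4\beta+t-\beta S(t)\psi$ for $t\le3\beta$, since this function takes values in $[-1,1]$. With \eqref{jensen} we obtain, for small $\beta$,
\begin{equation}\label{osc}
(\hu(0),\psi)=0,\qquad|(\hu(t),\psi)|\ge c\beta\quad\text{for }2\beta\le t\le3\beta .
\end{equation}
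The Cauchy--Schwarz inequality on $(0,2\beta)$ gives $\norm{\hu_t}_{L^2(Q)}\ge c\beta^{1/2}$. By \eqref{psi}, we have $\norm{\nabla\hu(t)}_H\ge c\beta^{1/2}$ and $\norm{\Delta\hu(t)}_H\ge c$ for a.a.\ $t\in(2\beta,3\beta)$. This settles the three norms of $\hu$.

Finally, test $\hth_t-\alpha\Delta\hth+\hu_t=\beta\Delta w_\beta$ by $\psi$ and integrate over $(0,t)$, with $2\beta\le t\le3\beta$. The right-hand side contributes $O(\beta^2)$ by \eqref{th3}, and $(\hth(0),\psi)=0$. Hence \eqref{osc} yields
\[
c\beta\le|(\hth(t),\psi)|+\alpha\int_0^{3\beta}|(\Delta\hth(s),\psi)|\,ds .
\]
By \eqref{psi} and the bound for $\norm{\psi}_V$, the right-hand side is at most a constant times $\beta^{1/2}\norm{\nabla\hth}_{L^\infty(0,T;H)}$. Its average over $t\in(2\beta,3\beta)$ is at most a constant times $\beta^{1/2}\norm{\Delta\hth}_{L^2(Q)}$. So the two norms of $\hw$ in \eqref{E} are also at least $c\beta^{1/2}$.\qed

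\end{document}
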